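\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\def\R{\mathbb{R}}
\def\eps{\epsilon}
\def\poly{\mathrm{poly}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\E}[1]{\mathbb{E}\left(#1\right)}
\newcommand{\EE}[2]{\mathbb{E}_{#1}\left(#2\right)}

\title{Structure from Stein's Identity:\\
A Short Proof of Factoring under Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In generalized Independent Component Analysis, the data has
  independent components in two unknown orthogonal subspaces, and the
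  task is to find the subspaces. Vempala and Xiao gave an algorithm for
  the case where one component is a standard Gaussian and the other can
  be told apart from a Gaussian by its first $m$ moments. We give a short,
  self-contained proof of their factoring theorem, using one singular value
  decomposition in place of their local search. For fixed $m$, the moments
  are needed only to inverse polynomial accuracy, whatever the dimension of
  the non-Gaussian component.

  The matrix we decompose records the failure of Stein's identity on
  monomials. A two-term recurrence shows that any direction which this
  matrix nearly annihilates is, up to order $m$, nearly Gaussian and nearly
  independent of its orthogonal complement. This one estimate gives both
  the factorization and the recovery of the whole subspace.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Independent Component Analysis (ICA) looks for coordinates in which a
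random vector has independent entries \cite{Comon94}. Vempala and Xiao
\cite{VX} studied a generalization with only two independent blocks.
Write $\pi_V$ for orthogonal projection onto a subspace $V\subseteq\R^n$,
and $F_V$ for the law of $\pi_Vx$ when $x$ has law $F$. With $W=V^\perp$,
we let $F_VF_W$ denote the law of the sum of independent samples of $F_V$
and $F_W$. Their main theorem concerns the case where $F_W$ is the
standard Gaussian $\Gamma^{n-k}$ on $W$.

\begin{problem}[Factoring under Gaussian noise]\label{problem:factoring}
  From samples of $F=F_VF_W$, where $V$ is an unknown $k$-dimensional
  subspace and $F_W=\Gamma^{n-k}$, find a subspace $U$ close to $V$ for
  which $F$ is close to $F_UF_{U^\perp}$.
\end{problem}

Their algorithm builds $U$ one vector at a time, from approximate local
optima of moment functions. Each vector perturbs the problem from which the
next is extracted, and much of the proof is spent following these
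errors. In this paper we obtain all of $U$ at once, as the orthogonal
complement of the approximate null space of a matrix of moments.

\subsection{Related work}\label{sec:relatedwork}
The method of \cite{VX} extends the ICA algorithm of Frieze, Jerrum and
Kannan \cite{FJK}. It combines second-order local search, a robust
polynomial identity test, and a separate phase for directions that are
visible only through correlations. Its analysis uses a search tolerance
of $\eps^{16^k}$ or less to reach accuracy $\eps$.

In statistics, Problem \ref{problem:factoring} is called non-Gaussian
component analysis. It was introduced by Blanchard, Kawanabe, Sugiyama,
Spokoiny and M\"uller \cite{BKSSM}, whose work is the closest to ours.
They observed that, by Stein's identity \cite{Stein}, the vector
$\E{p(x)x-\nabla p(x)}$ lies in $V$ for every smooth test function $p$,
and they applied principal component analysis to a family of such vectors.
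Lemma \ref{lemma:support} below is their observation, and our algorithm is
their scheme with monomials as test functions. To recover $V$ one must also
know that these vectors span it robustly. In the later analysis of
Diederichs et al.\ \cite{DJSS}, for instance, this is a hypothesis.

Tan and Vershynin \cite{TV} showed that a reweighted principal component
analysis finds at least one direction of $V$ in polynomial time. Goyal and
Shetty \cite{GS} recovered all of $V$ in polynomial time by gradient
descent on relative entropy, using the log-Sobolev inequality and the
Ornstein--Uhlenbeck semigroup. Both results are for subgaussian data, and
the second requires every one-dimensional marginal of $F_V$ to have a
non-Gaussian moment.

The shortest alternative we know of is to flatten cumulant or Hermite
tensors into matrices and take singular vectors. Goyal and Shetty sketch a
cumulant algorithm, which they credit to an anonymous reviewer. Cumulants
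are used in this way for Gaussian mixtures in \cite[Section 11.4]{TH}, and
Hermite tensors for multi-index models in \cite{DLB}. The hypothesis and the
conclusion of the factoring theorem, however, are both about ordinary mixed
moments. A proof along these lines has to convert back to them, by an
expansion over set partitions or matchings. With cumulants it must also
carry the sampling error through a nonlinear map. In our matrix each entry
is a linear combination of at most two moments, and the conversion is a
two-term recurrence.

That recurrence is the classical way to compute Gaussian moments from
Stein's identity, and polynomial Stein discrepancies have been used to test
agreement of moments \cite{SSDS}. Our contribution is the directional,
quantitative form in Lemma \ref{lemma:recurrence}, and the deduction of the
factoring theorem from it.

\subsection{Results}\label{sec:results}
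We use the definitions of \cite{VX}. Fix $m\ge1$ and $n\ge2$, and let
$\gamma_j$ be the $j^{th}$ moment of a standard Gaussian variable. The
\emph{$j^{th}$-moment distance} is
\[
  d_j(F,G)=\max_{\norm{u}=1}\abs{\EE{F}{(x^Tu)^j}-\EE{G}{(x^Tu)^j}}.
\]
Let $u\in V$ be a unit vector and put $y=x^Tu$. We call $F_V$
\emph{$(m,\eta)$-moment-distinguishable along $u$} if
\[
  \abs{\E{y^j}-\gamma_j}\ge\eta
  \qquad\text{or}\qquad
  \abs{\E{y^{m-t}q}-\E{y^{m-t}}\E{q}}\ge\eta
\]
for some $j\le m$, or for some product $q=\prod_{i=1}^t x^Tv_i$ with
$t\le m$ and unit vectors $v_i\in V\cap u^\perp$.

Let $M\ge1$ be an upper bound on $\E{|x^Tu|^m}$ over unit vectors $u$.
We use it only through the following consequence of H\"older's
inequality:\footnote{Bounds $|\E{(x^Tu)^t}|\le M$ on the signed moments of
  orders $t\le m$ would serve as well, since a symmetric multilinear form on
  Euclidean space attains its norm on the diagonal \cite{Banach}. The
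  condition $M\ge1$ is automatic unless $m=1$ or $k=n$, and in those cases
  the distances $d_j(F,F_UF_{U^\perp})$ vanish when $\dim U=k$.}
\begin{equation}\label{eq:M}
  \Bigl|\mathbb{E}\Bigl(\prod_{i=1}^t x^Tv_i\Bigr)\Bigr|\le M
  \qquad\text{for all $0\le t\le m$ and unit vectors $v_1,\ldots,v_t$.}
\end{equation}
Finally, $C_F(n,m,\tau)$ is the number of samples needed for the sample
mean of any one monomial of degree at most $m$ to be within $\tau$ of its
expectation with probability at least $3/4$.

\begin{theorem}[Factoring, Gaussian noise]\label{thm:main}
  Let $F=F_VF_W$ with $\dim V=k$ and $F_W=\Gamma^{n-k}$. For
  $\eps,\delta\in(0,1)$ and $\eta>0$, set
  \[
    \lambda=\frac{\min(\eps,\eta)}{2^{m+2}\,m!\,M},\qquad
    \tau=\frac{\eps\lambda}{m^2n^{m/2}}.
  \]
  Algorithm \textbf{SteinFactor} runs in time
  $C_F(n,m,\tau)\,n^{O(m)}\log(2/\delta)$, and with probability at least
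  $1-\delta$ its output $U$ has the following properties.
  \begin{enumerate}
  \item $\dim U\le k$, and $\norm{\pi_Vu}\ge1-\eps$ for every unit vector
    $u\in U$.
  \item For all $j\le m$ we have $d_j(F,F_UF_{U^\perp})\le\eps$, and
    $\abs{\E{(x^Tz)^j}-\gamma_j}\le\eps$ for every unit vector
    $z\in U^\perp$.
  \item If $F_V$ is $(m,\eta)$-moment-distinguishable along every unit
    vector of $V$, then $\dim U=k$.
  \end{enumerate}
\end{theorem}

Since $\eps\le j(M+\gamma_j)\eps$, Parts 1 and 2 contain the conclusions
of \cite[Theorem 1]{VX}, reached by a different algorithm. Those
conclusions, as printed, are also satisfied by $U=\{0\}$. Part 3 is the
recovery guarantee that is intended there, and it is the only part that
needs distinguishability. The algorithm does not need to know $k$.

The running time is printed in \cite{VX} as $C_F(n,m,\eps)$ times a
polynomial. Here $m$ is a constant, the polynomial has to be read as one in
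$1/\eta$, and the proof estimates moments to an accuracy finer than $\eps$,
as ours does. If the error in the definition of $C_F$ is measured in root
mean square, Theorem \ref{thm:main} gives the printed bound itself,
\[
  C_F(n,m,\eps)\,\poly(n,1/\eta,1/\eps,\log(1/\delta),M).
\]
If it is measured in probability and the tails are unrestricted, then no
algorithm can recover $V$ within that bound, so a finer accuracy is
unavoidable. We prove both facts in Section \ref{sec:moments}.

\subsection{Techniques}
A standard Gaussian variable $y$ satisfies $\E{yf(y)-f'(y)}=0$ for every
polynomial $f$. In $\R^n$, the corresponding expression along a direction
$u$ is \emph{linear} in $u$. Collecting these expressions over all
monomials gives a matrix $A$ that vanishes on $W$.

The converse is the key step. Suppose that $Au$ is small and let $y=x^Tu$.
Testing against $y$ gives $\E{y^2}\approx1$, and testing against $y^3$
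then gives $\E{y^4}\approx3\E{y^2}\approx3$. A factor $q$ that does not
vary along $u$ passes through this calculation untouched, so that
$\E{y^aq}\approx\gamma_a\E{q}$. We choose $U$ so that $A$ is small on
$U^\perp$. Then $F$ nearly factors over $U$ and $U^\perp$, and $U^\perp$
contains no distinguishable direction. No eigenvalue gap or perturbation
theorem is needed.

\section{Structure of the Stein matrix}\label{sec:structure}
For a polynomial $p$ of degree less than $m$, define
\[
  \beta(p)=\E{p(x)\,x-\nabla p(x)}\in\R^n.
\]
For a sequence $I=(i_1,\ldots,i_j)$ of indices in $\{1,\ldots,n\}$, write
$x_I=x_{i_1}\cdots x_{i_j}$, with $x_\emptyset=1$. The \emph{Stein matrix}
$A$ of $F$ has a row $\beta(x_I)^T$ for every sequence $I$ of length
$0\le j<m$. Its entries are
\begin{equation}\label{eq:entries}
  A_{I,i}=\E{x_Ix_i}-\E{\partial x_I/\partial x_i}.
\end{equation}

\begin{lemma}[Support \cite{BKSSM}]\label{lemma:support}
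  If $F=F_VF_W$ and $F_W=\Gamma^{n-k}$, then $Aw=0$ for all $w\in W$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemma:support}]
  Take $\norm{w}=1$. Then $y=x^Tw$ is a standard Gaussian independent of
  $x-yw$. Conditioned on $x-yw$, a monomial $p(x)$ is a polynomial $f(y)$,
  and $w^T\nabla p(x)=f'(y)$. Integration by parts gives
  $\E{yf(y)-f'(y)}=0$, and hence $w^T\beta(p)=0$.
\end{proof}

The converse holds for every distribution satisfying \eqref{eq:M}.

\begin{lemma}[Moment recurrence]\label{lemma:recurrence}
  Let $u$ be a unit vector, $y=x^Tu$, and $q=\prod_{i=1}^t x^Tv_i$ for unit
  vectors $v_i\perp u$, where $q=1$ if $t=0$. Whenever $a+t\le m$,
  \begin{align}
    \abs{\E{y^aq}-\gamma_a\E{q}}&\le m!\,\norm{Au},\label{eq:gauss}\\
    \abs{\E{y^aq}-\E{y^a}\E{q}}&\le 2\,m!\,M\norm{Au}.\label{eq:indep}
  \end{align}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemma:recurrence}]
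  Let $\Delta_a(q)=\E{y^aq}-\gamma_a\E{q}$, so that $\Delta_0(q)=0$. For
  $a\ge1$, the polynomial $p=y^{a-1}q$ has the form
  $(x^Tz_1)\cdots(x^Tz_j)$ with $j<m$ and unit vectors $z_i$. Thus
  $p=\sum_Ic_Ix_I$ for the unit vector $c=z_1\otimes\cdots\otimes z_j$, and
  by Cauchy--Schwarz,
  \[
    \abs{u^T\beta(p)}=\Bigl|\sum_Ic_I(Au)_I\Bigr|\le\norm{Au}.
  \]
  Since $u^T\nabla y=1$, $u^T\nabla q=0$ and
  $\gamma_a=(a-1)\gamma_{a-2}$, we also have
  \[
    u^T\beta(p)=\E{y^aq}-(a-1)\E{y^{a-2}q}
    =\Delta_a(q)-(a-1)\Delta_{a-2}(q),
  \]
  where the terms with the factor $a-1$ are absent when $a=1$. Hence
  $|\Delta_a(q)|\le\norm{Au}+(a-1)|\Delta_{a-2}(q)|$, and induction gives
  $|\Delta_a(q)|\le a!\,\norm{Au}$. This proves \eqref{eq:gauss}. The
  difference in \eqref{eq:indep} equals $\Delta_a(q)-\Delta_a(1)\E{q}$, so
  by \eqref{eq:M} its absolute value is at most $(1+M)\,m!\,\norm{Au}$.
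\end{proof}

\section{Finding a basis}\label{sec:basis}
We first suppose that we are handed an approximation to $A$. Matrix norms
are spectral norms.

\begin{theorem}[Thresholding]\label{thm:threshold}
  In the setting of Theorem \ref{thm:main}, suppose that
  $\|\hat A-A\|\le\eps\lambda$. Let $U$ be the span of the right singular
  vectors of $\hat A$ whose singular values exceed $\lambda$. Then $U$
  satisfies Parts 1--3.
\end{theorem}
\begin{proof}[Proof of Theorem \ref{thm:threshold}]
  For a unit vector $w\in W$, the definition of $U$ and Lemma
  \ref{lemma:support} give
  \[
    \lambda\norm{\pi_Uw}\le\|\hat Aw\|=\|(\hat A-A)w\|\le\eps\lambda.
  \]
  So $|u^Tw|\le\eps$ for all unit vectors $u\in U$ and $w\in W$. This means
  $\norm{\pi_Wu}\le\eps$, and therefore $\norm{\pi_Vu}\ge1-\eps>0$. In
  particular $\pi_V$ is injective on $U$, which completes Part 1.

  For a unit vector $z\in U^\perp$ we have $\|\hat Az\|\le\lambda$, so
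  $\norm{Az}\le2\lambda$. By Lemma \ref{lemma:recurrence}, the left sides
  of \eqref{eq:gauss} and \eqref{eq:indep} in the direction $z$ are
  therefore at most
  \begin{equation}\label{eq:small}
    4\,m!\,M\lambda=2^{-m}\min(\eps,\eta).
  \end{equation}
  Taking $q=1$ gives the second claim of Part 2. The first claim is trivial
  if $U$ is $\{0\}$ or $\R^n$. Otherwise, write any unit vector as $bz+cv$,
  with unit vectors $z\in U^\perp$, $v\in U$ and $|b|,|c|\le1$. The
  $j^{th}$ moments of $F$ and $F_UF_{U^\perp}$ along this vector differ by
  \[
    \sum_{a=0}^j\binom{j}{a}b^ac^{j-a}
    \Bigl[\E{(x^Tz)^a(x^Tv)^{j-a}}-\E{(x^Tz)^a}\E{(x^Tv)^{j-a}}\Bigr].
  \]
  By \eqref{eq:small}, this is at most $2^j2^{-m}\eps\le\eps$ in absolute
  value.

  Finally, if $\dim U<k$, then $V\cap U^\perp$ contains a unit vector $z$.
  The bound \eqref{eq:small} is less than $\eta$, so $F_V$ is not
  $(m,\eta)$-moment-distinguishable along $z$. This proves Part 3.
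\end{proof}

\section{Gaussian noise model}\label{sec:gaussian}
It remains to estimate $A$ from samples. We use the standard
median-of-means estimator.

\begin{algorithm}[ht]
  \caption{SteinFactor}
  \begin{algorithmic}[1]
    \REQUIRE Highest moment $m$, distribution $F$, parameters
    $\lambda,\tau,\delta$.
    \STATE Draw $r=\lceil8\ln(mn^m/\delta)\rceil$ batches of
    $C_F(n,m,\tau)$ samples each.
    \STATE For each $I$ of length $1,\ldots,m$, estimate $\E{x_I}$ by the
    median of the $r$ batch means.
    \STATE Substitute the estimates into \eqref{eq:entries} to obtain
    $\hat A$.
    \RETURN the span $U$ of the right singular vectors of $\hat A$ with
    singular value above $\lambda$.
  \end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  A median errs by more than $\tau$ only if at least half of the batch
  means do. By Hoeffding's inequality, this has probability at most
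  $e^{-r/8}$. There are at most $mn^m$ estimates, so with probability at
  least $1-\delta$ all are accurate to within $\tau$.

  Each $\partial x_I/\partial x_i$ is a monomial times a nonnegative
  integer less than $m$, so each entry of $\hat A$ is then accurate to
  within $m\tau$. There are at most $mn^m$ entries, and the Frobenius norm
  bounds the spectral norm:
  \[
    \|\hat A-A\|\le m\tau\sqrt{mn^m}\le\eps\lambda.
  \]
  Theorem \ref{thm:threshold} now applies. Processing one sample and
  decomposing $\hat A$ each take $n^{O(m)}$ arithmetic operations, which
  gives the running time.
\end{proof}

As usual, we have treated the singular value decomposition as a
polynomial-time primitive. A numerical decomposition is exact for a nearby
matrix, and the discrepancy can be absorbed by halving $\tau$.

\section{Applications}\label{sec:applications}
The proof of Theorem \ref{thm:main} is complete. We end by justifying our
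remarks on the running time, and by treating labeled examples.

\subsection{Moment estimation}\label{sec:moments}
\begin{proposition}[Mean-square error]\label{prop:moments}
  Suppose that the mean of $C$ samples estimates each entry of the
  $m^{th}$ moment tensor of $F$ with root-mean-square error at most
  $\eps<1$. Then $C_F(n,m,\tau)\le C\lceil8M^2/\tau^2\rceil$. Hence, for
  fixed $m$, \textbf{SteinFactor} runs in time
  $C\cdot\poly(n,1/\eta,1/\eps,\log(1/\delta),M)$.
\end{proposition}
\begin{proof}
  Each $x_i^m$ has variance at most $\eps^2C$, so
  $\E{x_i^{2m}}\le\eps^2C+M^2\le2CM^2$. By H\"older's inequality,
  $\E{x_I^2}\le(2CM^2)^{j/m}\le2CM^2$ for every $I$ of length $j\le m$.
  Now apply Chebyshev's inequality.
\end{proof}

With error measured in probability, the next example shows that
$C_F(n,m,\eps)$ alone does not control the cost of finding $V$. Take $n=8$,
$m=2$ and $\eps=1/4$, and let $V$ be spanned by a vector
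$v\in\{\pm8^{-1/2}\}^8$. Let $x^Tv$ be a standard Gaussian with probability
$1-p$, and $\pm\sqrt{1+1/p}$ with a random sign otherwise. Then $\E{x}=0$
and $\E{xx^T}=I+vv^T$, so the hypotheses hold with $\eta=1$ and $M=2$.

The moments of order at most two are entrywise within $1/8$ of those of
$\Gamma^8$, and $N$ samples are within total variation distance $Np$ of $N$
samples of $\Gamma^8$. So $C_F(8,2,1/4)$ stays bounded as $p\to0$. Now
choose two orthogonal sign vectors $v,v'$. No unit vector has projection of
length at least $3/4$ on both. An algorithm that returns a line satisfying
Part 1 with probability $2/3$ in both cases must therefore have
$2Np\ge1/3$, and its sample size $N$ is unbounded as $p\to0$.

\subsection{Subspace juntas}\label{sec:learning}
Let $\ell=\ell\circ\pi_V$ be a $0$-$1$ labeling that is not almost surely
zero, and let $F^+$ be the law of $x$ given $\ell(x)=1$. The conditioning
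involves only $\pi_Vx$, so $F^+=F_V^+F_W$.

\begin{corollary}[Relevant subspace]\label{cor:junta}
  Let $F_W=\Gamma^{n-k}$, and let \eqref{eq:M} hold for both $F$ and $F^+$.
  Suppose that along each unit vector of $V$, at least one of $F_V$ and
  $F_V^+$ is $(m,\eta)$-moment-distinguishable. From samples of $F$ and
  $F^+$, in time
  \[
    \bigl(C_F(n,m,\tau/2)+C_{F^+}(n,m,\tau/2)\bigr)\,n^{O(m)}\log(2/\delta)
  \]
  and with probability at least $1-\delta$, one can find a $k$-dimensional
  subspace $U$ with $\norm{\pi_Vu}\ge1-\eps$ for all unit vectors $u\in U$.
\end{corollary}
\begin{proof}
  Estimate the Stein matrices of $F$ and $F^+$ with parameters $\tau/2$ and
  $\delta/2$, stack them, and threshold at $\lambda$. The true stacked
  matrix vanishes on $W$ and is estimated to within $\eps\lambda$, so Part 1
  follows as in Theorem \ref{thm:threshold}. Each of its two blocks maps
  unit vectors of $U^\perp$ to vectors of norm at most $2\lambda$. Hence
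  \eqref{eq:small} holds for both distributions, and
  $V\cap U^\perp=\{0\}$.
\end{proof}

This is the subspace-finding step of the learning result
\cite[Theorem 2]{VX}, when $V$ is the minimal subspace on which $\ell$
depends. That result is also stated for labelings that depend on a proper
subspace of $V$, with distinguishability assumed only there. We make no
claim about that case.

\end{document}
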